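# A short proof of the functional central limit theorem for the integrated copula spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto, Kley, Van Hecke, Volgushev, Dette and Hallin showed that the integrated rank-based copula periodogram converges weakly to a Gaussian process, jointly in the frequency and in two quantile levels. We give a short proof from textbook tools, under a weaker dependence condition. The cumulant estimate that gives asymptotic normality also gives tightness on a grid of mesh of order $1/n$, and a rank statistic needs nothing finer than this grid. We also correct the limiting covariance printed in the arXiv version of the theorem, which omits a lag-zero term.

## 1. The theorem

Throughout we assume:

**(S)** $(X_t)_{t\in\mathbb Z}$ is a strictly stationary real process with continuous marginal distribution function $F$.

Put $U_t=F(X_t)$. For vectors, $|\cdot|$ is the maximum norm. For $p\ge2$, $k\in\mathbb Z^{p-1}$, $\omega\in\mathbb R^{p-1}$ and $\mathbf u\in[0,1]^p$, the copula cumulants and copula spectra are

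$$
\gamma_k(\mathbf u)=\operatorname{cum}\big(1\{U_{k_1}\le u_1\},\dots,1\{U_{k_{p-1}}\le u_{p-1}\},1\{U_0\le u_p\}\big),
$$

$$
f(\omega;\mathbf u)=(2\pi)^{1-p}\sum_k\gamma_k(\mathbf u)e^{-ik\cdot\omega}.
$$

Write $x=(\lambda;u,v)$ for a point of $T=[0,\pi]\times[0,1]^2$, and let $T_\eta=[0,\pi]\times[\eta,1-\eta]^2$. The *integrated copula spectrum* is

$$
\mathfrak F(x)=\int_0^\lambda f(\omega;u,v)\,d\omega=\mathfrak G(x)+\frac{\lambda}{2\pi}(u\wedge v-uv),\tag{1}
$$

where $\mathfrak G$ is the contribution of the lags $k\neq0$.

Let $\omega_s=2\pi s/n$ and $m(\lambda)=\lfloor n\lambda/(2\pi)\rfloor$. For $a,b\in[0,1]^n$ put

$$
d_a(s)=\sum_{t=0}^{n-1}a_te^{-it\omega_s},\qquad Q_\lambda(a,b)=\frac1{n^2}\sum_{s=1}^{m(\lambda)}d_a(s)\,d_b(-s).
$$

Let $\hat F_n$ be the empirical distribution function of $X_0,\dots,X_{n-1}$, and let $R^u_t=1\{\hat F_n(X_t)\le u\}$. The estimator of [8] and its error process are

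$$
\hat{\mathfrak F}_n(x)=Q_\lambda(R^u,R^v),\qquad \mathbb G_n=\sqrt n\,(\hat{\mathfrak F}_n-\mathfrak F).
$$

We use two further assumptions.

**(C′)** For every $p\ge2$, $\ \sup_{\mathbf u\in[0,1]^p}\sum_{k\in\mathbb Z^{p-1}}(1+|k|)\,|\gamma_k(\mathbf u)|<\infty$.

**(D)** The derivatives $\partial_u\mathfrak G$ and $\partial_v\mathfrak G$ exist and are continuous on $[0,\pi]\times(0,1)^2$.

Assumptions (S) and (D) are those of [8]. In place of (C′), that paper assumes:

**(C)** For some $K<\infty$ and $\rho\in(0,1)$, all intervals $A_j$ and all times $t_j$,
$$\big|\operatorname{cum}(1\{X_{t_1}\in A_1\},\dots,1\{X_{t_p}\in A_p\})\big|\le K\rho^{\max_{i,j}|t_i-t_j|}.$$

Since $\{y:F(y)\le u\}$ is an interval, (C) implies (C′), even if $K$ and $\rho$ depend on $p$.

To describe the limit, write $x'=(\lambda';u',v')$ and define

$$
\begin{aligned}
\Gamma_{ZZ}(x,x')&=2\pi\int_0^{\lambda\wedge\lambda'}f(\alpha;u,u')f(-\alpha;v,v')\,d\alpha\\
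&\quad+2\pi\int_0^\lambda\!\!\int_0^{\lambda'}f(\alpha,-\alpha,-\beta;u,v,u',v')\,d\beta\,d\alpha,\\
\Gamma_{ZB}(x,w)&=2\pi\int_0^\lambda f(\alpha,-\alpha;u,v,w)\,d\alpha,\\
\Gamma_{BB}(w,w')&=2\pi f(0;w,w').
\end{aligned}
$$

Attach to $x\in T_\eta$ the levels $(w_1,w_2,w_3)=(u,v,u\wedge v)$ and the coefficients

$$
c_1=\partial_u\mathfrak G(x)-\frac{\lambda v}{2\pi},\qquad c_2=\partial_v\mathfrak G(x)-\frac{\lambda u}{2\pi},\qquad c_3=\frac{\lambda}{2\pi}.
$$

The quantities attached to $x'$ are $w_j'$ and $c_j'$. Cumulants of complex variables are multilinear, and $\operatorname{Cov}(\xi,\zeta)=\operatorname{cum}(\xi,\bar\zeta)$.

**Theorem.** *Assume* (S), (C′) *and* (D), *and let $0<\eta<1/2$. Then $\mathbb G_n$ is asymptotically uniformly equicontinuous in probability on $T_\eta$, and it converges weakly in $\ell^\infty_{\mathbb C}(T_\eta)$ to*

$$
\mathbb G(x)=Z(x)-\sum_{j=1}^3c_jB(w_j).\tag{2}
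$$

*Here $(Z,B)$ is centered and jointly Gaussian, with continuous paths and covariances $\Gamma_{ZZ},\Gamma_{ZB},\Gamma_{BB}$. The process $B$ is real and $\overline{Z(\lambda;u,v)}=Z(\lambda;v,u)$, so these covariances determine the law. In particular,*

$$
\begin{aligned}
\operatorname{Cov}(\mathbb G(x),\mathbb G(x'))={}&\Gamma_{ZZ}(x,x')-\sum_j\overline{c_j'}\,\Gamma_{ZB}(x,w_j')-\sum_jc_j\,\overline{\Gamma_{ZB}(x',w_j)}\\
&+\sum_{j,l}c_j\overline{c_l'}\,\Gamma_{BB}(w_j,w_l').
\end{aligned}\tag{3}
$$

This is Theorem 3.1 of [8], with (C) weakened to (C′) and with the covariance corrected. The covariance printed there cannot be proved, because it fails for independent data (Section 5). All references to [8] are to the arXiv version of December 2021; I have not compared it with the journal version.

## 2. Previous work and what is new

For the ordinary integrated periodogram, functional limit theorems based on cumulants are classical; see Brillinger [2] and Dahlhaus [5]. Hong [9] treated periodograms of indicators for independent data, without ranks. Kley, Volgushev, Dette and Hallin [11] treated smoothed copula periodograms at a fixed frequency. The theorem in all three parameters, for dependent data and with ranks, is due to Goto et al. [8]. Theirs is the only proof I know.

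That proof contains three separate cumulant expansions of arbitrary order.

1. The first gives the finite-dimensional limits.
2. The second bounds the moments of increments. It uses cumulant bounds for indicators of small sets, and feeds into a chaining lemma [11, Lemmas A.1, A.2, A.4].
3. The third concerns the bivariate empirical process at lag $k$, uniformly in $k$. Together with a maximal bound for Fourier transforms [11, Lemma A.6], it controls the increments too small for chaining.

The passage to ranks then uses further results of [11] on the marginal empirical process, and Vervaat's lemma.

**The proof below keeps only the first expansion and uses no lemma of [8] or [11].** Two observations make this possible.

- **Higher cumulants of an increment need not reflect the length of the increment.** A cumulant of order $r\ge3$ is $O(n^{1-r/2})$, and this is already $O(\delta^{r/8})$ at every scale $\delta\ge1/n$. Only the variance needs a continuity estimate, which follows from the formula for its limit. This removes the second expansion.
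- **Scales below $1/n$ need not be studied.** We choose the empirical quantiles on a grid, so the process with known margins is evaluated only at grid points. The rounding error, including the effect of ties, is controlled by the same moment bound. This removes the third expansion and lets Kolmogorov's criterion replace the chaining lemma.

The individual ingredients are standard. Lemma 1 is a calculation in the manner of Brillinger [2, 3], and Lemma 4 is the logarithmic bound for the Dirichlet kernel. Versions of both appear in [8], and both are proved in full here. Moment bounds above a vanishing scale are an old device for empirical processes [1, §22]. The final linearization follows the usual scheme for empirical copulas [4, 7], as does [8].

## 3. Tools

Besides basic facts on weak convergence, we use three textbook results.

**Product formula** ([12]; [3, Theorem 2.3.2]). Arrange finitely many bounded random variables $Y_{ij}$ in rows $i=1,\dots,r$. Then

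$$
\operatorname{cum}\Big(\prod_jY_{1j},\dots,\prod_jY_{rj}\Big)=\sum_{\{\nu_1,\dots,\nu_b\}}\ \prod_{l=1}^b\operatorname{cum}\big(Y_{ij}:(i,j)\in\nu_l\big).
$$

The sum runs over the *indecomposable* partitions of the entries. These are the partitions whose blocks form a connected graph when two blocks are joined if they meet a common row.

**Method of cumulants** ([3, Lemma P4.5]). Centered random vectors whose covariances converge, and whose joint cumulants of every order $r\ge3$ tend to zero, converge in law to the centered Gaussian vector with the limiting covariance.

**Kolmogorov's criterion** ([10, Corollary 16.9]). Let $V_n$ be continuous $\mathbb R^d$-valued processes on the box $T\subset\mathbb R^3$, with $V_n(x)$ tight for each $x$. Suppose that $E|V_n(x)-V_n(y)|^a\le C|x-y|^{3+b}$ for some $a,b,C>0$ and all $n,x,y$. Then $(V_n)$ is tight in $C(T;\mathbb R^d)$.

## 4. Proof of the theorem

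Constants $C$ and terms $O(\cdot)$ may depend on the order of a cumulant. They never depend on $n$, on frequencies or on levels.

Let $I^u_t=1\{U_t\le u\}$, and let $H_n$ be the empirical distribution function of $U_0,\dots,U_{n-1}$. Define

$$
Z_n(x)=\sqrt n\,\big(Q_\lambda(I^u,I^v)-EQ_\lambda(I^u,I^v)\big),\qquad B_n(u)=\sqrt n\,(H_n(u)-u).
$$

Note that $\overline{Z_n(\lambda;u,v)}=Z_n(\lambda;v,u)$. Hence the real and imaginary parts of $Z_n(x)$ are fixed linear combinations of two values of $Z_n$.

### Step 1. Cumulants

**Lemma 1.**

(a) $EQ_\lambda(I^u,I^v)=\mathfrak F(x)+O(1/n)$.

(b) *The covariances of $(Z_n,B_n)$ equal $\Gamma_{ZZ},\Gamma_{ZB},\Gamma_{BB}$ up to $O(1/n)$.*

(c) *If $r\ge3$ and each of $\xi_1,\dots,\xi_r$ is a value of $Z_n$ or of $B_n$, then $\operatorname{cum}(\xi_1,\dots,\xi_r)=O(n^{1-r/2})$.*

*Proof.* Put $D_u(s)=\sum_{t=0}^{n-1}(I_t^u-u)e^{-it\omega_s}$, and write $\equiv$ for congruence modulo $n$. The variable $D_u(s)$ is centered, and it equals $d_{I^u}(s)$ when $s\not\equiv0$. Thus

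$$
Q_\lambda(I^u,I^v)=n^{-2}\sum_{s=1}^{m(\lambda)}D_u(s)D_v(-s),\qquad B_n(u)=n^{-1/2}D_u(0).\tag{4}
$$

For $p\ge2$ we have

$$
\operatorname{cum}\big(D_{u_1}(s_1),\dots,D_{u_p}(s_p)\big)=n(2\pi)^{p-1}f(\omega_{s_1},\dots,\omega_{s_{p-1}};\mathbf u)\,1\{s_1+\dots+s_p\equiv0\}+O(1).\tag{5}
$$

To see this, expand by multilinearity and write the times as $t+k_1,\dots,t+k_{p-1},t$. The left side becomes

$$
\sum_k\gamma_k(\mathbf u)\,e^{-i\sum_{j<p}k_j\omega_{s_j}}\sum_te^{-it\omega_{s_1+\dots+s_p}},
$$

where $t$ runs over $\{0,\dots,n-1\}$ with at most $2|k|$ values omitted. Restoring them gives the main term of (5), at a cost of at most $2\sum_k|k||\gamma_k(\mathbf u)|=O(1)$.

By (C′), each spectrum $f$ is bounded and Lipschitz in its frequencies, uniformly in the levels. So the Riemann sums below differ from their integrals by $O(1/n)$.

(a) By (4) and (5), the mean is $\frac{2\pi}n\sum_{s=1}^{m(\lambda)}f(\omega_s;u,v)+O(1/n)$.

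(b) By the product formula, $\operatorname{Cov}(Z_n(x),Z_n(x'))$ is $n^{-3}$ times the sum, over $1\le s\le m(\lambda)$ and $1\le s'\le m(\lambda')$, of

$$
\begin{aligned}
&\operatorname{cum}\big(D_u(s),D_v(-s),D_{u'}(-s'),D_{v'}(s')\big)\\
&+\operatorname{cum}\big(D_u(s),D_{u'}(-s')\big)\operatorname{cum}\big(D_v(-s),D_{v'}(s')\big)\\
&+\operatorname{cum}\big(D_u(s),D_{v'}(s')\big)\operatorname{cum}\big(D_v(-s),D_{u'}(-s')\big).
\end{aligned}
$$

Apply (5) to each line.

- The first line is $n(2\pi)^3f(\omega_s,-\omega_s,-\omega_{s'};u,v,u',v')+O(1)$. It gives the double integral in $\Gamma_{ZZ}$.
- The second is $(2\pi n)^2f(\omega_s;u,u')f(-\omega_s;v,v')+O(n)$ if $s=s'$, and $O(1)$ otherwise. It gives the single integral.
- The third is $O(n^2)$ if $s=s'=n/2$, and $O(1)$ otherwise.

The third line and all error terms together contribute $O(1/n)$. In the same way,

$$
\begin{aligned}
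\operatorname{Cov}(Z_n(x),B_n(w))&=n^{-2}\sum_{s=1}^{m(\lambda)}\operatorname{cum}\big(D_u(s),D_v(-s),D_w(0)\big)=\Gamma_{ZB}(x,w)+O(1/n),\\
\operatorname{Cov}(B_n(w),B_n(w'))&=n^{-1}\operatorname{cum}\big(D_w(0),D_{w'}(0)\big)=\Gamma_{BB}(w,w')+O(1/n).
\end{aligned}
$$

(c) Suppose $\xi_1,\dots,\xi_q$ are values of $Z_n$ and the others are values of $B_n$. Insert (4) and use the product formula. A row $i\le q$ has two entries, with frequency indices $s_i$ and $-s_i$. Every other row has one entry, with index $0$.

Let $\sigma_l$ be the sum of the indices in the block $\nu_l$, and put $\Lambda(\sigma)=1+n\,1\{\sigma\equiv0\}$. By (5) and centering, the cumulant of $\nu_l$ has modulus at most $C\Lambda(\sigma_l)$. Extending the sums over the $s_i$ to a full period, we get

$$
|\operatorname{cum}(\xi_1,\dots,\xi_r)|\le Cn^{-r/2}\sum_{\{\nu_1,\dots,\nu_b\}}\ \frac1{n^q}\sum_{s_1,\dots,s_q=1}^n\ \prod_{l=1}^b\Lambda(\sigma_l).
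$$

Fix an indecomposable partition. By connectedness, we can number its blocks so that each $\nu_l$ with $l\ge2$ shares a row $i(l)$ with an earlier block. Then $s_{i(l)}$ occurs in $\sigma_l$ with coefficient $\pm1$, and it does not occur in $\sigma_{l+1},\dots,\sigma_b$.

Bound $\Lambda(\sigma_1)$ by $n+1$, and then average over $s_{i(2)},\dots,s_{i(b)}$ in this order. The mean of $\Lambda$ over a period is $2$, so each step replaces one factor by $2$. The partition therefore contributes at most $2^{b-1}(n+1)$ to the sum. Both $b$ and the number of partitions are bounded in terms of $r$, which proves (c). ∎

### Step 2. One moment bound

Let $W_n(x)=(\operatorname{Re}Z_n(x),\operatorname{Im}Z_n(x),B_n(u))$, and write $\|\cdot\|_{32}$ for the $L^{32}$ norm.

**Lemma 2.** *For all $x,y\in T$,*

$$
\|W_n(x)-W_n(y)\|_{32}\le C\max(|x-y|,1/n)^{1/8}.\tag{6}
$$

*Proof.* The cumulant $\gamma_k(\mathbf u)$ is a fixed polynomial in probabilities of intersections of events $\{U_{t_j}\le u_j\}$. The $U_t$ are uniform, so $|\gamma_k(\mathbf u)-\gamma_k(\mathbf u')|\le C|\mathbf u-\mathbf u'|$ for all $k$. Use this for $|k|\le M$, and use (C′) for $|k|>M$. For $p\le4$ and $M\ge1$ this gives

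$$
|f(\omega;\mathbf u)-f(\omega;\mathbf u')|\le C\big(M^3|\mathbf u-\mathbf u'|+M^{-1}\big).
$$

The choice $M=|\mathbf u-\mathbf u'|^{-1/4}$ shows that these spectra are Hölder of order $1/4$ in the levels. They are also bounded, so $\Gamma_{ZZ}$ and $\Gamma_{BB}$ are Hölder of order $1/4$ in all arguments.

Let $\delta=\max(|x-y|,1/n)$. Let $\Delta$ be a coordinate of $W_n(x)-W_n(y)$, with cumulants $\kappa_r$. Then $\kappa_1=0$, and Lemma 1(b) gives

$$
\kappa_2\le C\big(|x-y|^{1/4}+1/n\big)\le C\delta^{2/8}.
$$

For $r\ge3$, multilinearity and Lemma 1(c) give

$$
|\kappa_r|\le Cn^{1-r/2}\le Cn^{-r/8}\le C\delta^{r/8}.
$$

The moment $E\Delta^{32}$ is a fixed finite sum of products of cumulants whose orders add up to $32$. Hence $E\Delta^{32}\le C\delta^4$. ∎

### Step 3. Convergence on a grid

Let $\tilde Z_n$, $\tilde B_n$ and $\tilde W_n$ be the multilinear interpolations of $Z_n$, $B_n$ and $W_n$ from the grid

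$$\{(\pi i/n;\,j/n,\,k/n):i,j,k=0,\dots,n\}.$$

**Lemma 3.** *The pair $(\tilde Z_n,\tilde B_n)$ converges weakly in $C(T;\mathbb C)\times C[0,1]$ to a pair $(Z,B)$ as described in the theorem.*

*Proof.* By Lemma 1(b,c) and the method of cumulants, the finite-dimensional distributions of $W_n$ have the stated Gaussian limits. Those of $\tilde W_n$ have the same limits, because (6) gives $\|\tilde W_n(x)-W_n(x)\|_{32}\le Cn^{-1/8}$.

Next we check that

$$
\|\tilde W_n(x)-\tilde W_n(y)\|_{32}\le C|x-y|^{1/8}\qquad\text{for all }x,y\in T.\tag{7}
$$

It suffices to vary one coordinate. The increment is then a convex combination of increments along parallel grid lines, so we may assume that $x$ and $y$ lie on one grid line. If both are grid points, (7) follows from (6). If both lie in one edge, of length $h\in\{1/n,\pi/n\}$, linearity gives the bound $C(|x-y|/h)h^{1/8}\le C|x-y|^{1/8}$. Any other segment splits into at most three segments of these two kinds. This proves (7).

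Thus $E|\tilde W_n(x)-\tilde W_n(y)|^{32}\le C|x-y|^4$. Since $4>3$, Kolmogorov's criterion gives tightness. ∎

### Step 4. Ranks

**Lemma 4.** *For $a,b\in[0,1]^n$, changing one entry of $a$ or $b$ within $[0,1]$ changes $Q_\lambda(a,b)$ by at most $(2+\log n)/n$.*

*Proof.* We have $Q_\lambda(a,b)=n^{-2}\sum_{t,t'}a_tb_{t'}K(t-t')$, where $K(k)=\sum_{s=1}^{m(\lambda)}e^{-ik\omega_s}$ has period $n$. Clearly $|K(0)|\le n$. For $1\le|k|\le n/2$, summing the geometric series gives

$$|K(k)|\le|\sin(\pi k/n)|^{-1}\le n/(2|k|).$$

So the sum of $|K|$ over a period is at most $n(2+\log n)$. ∎

We now prove the theorem. All terms $o_P$ and $O_P$ are uniform over $x\in T_\eta$.

*Cell masses.* Let

$$
\mu_n=\max_{1\le j\le n}\big\{H_n(j/n)-H_n((j-1)/n)\big\}.
$$

By (6), $E\max_j|B_n(j/n)-B_n((j-1)/n)|^{32}\le n\cdot Cn^{-4}$. Therefore

$$
\sqrt n\,\mu_n\le n^{-1/2}+\max_j|B_n(j/n)-B_n((j-1)/n)|=O_P(n^{-3/32}).\tag{8}
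$$

*Quantiles on the grid.* Almost surely, $U_t\in(0,1)$ and $X_t=F^{-1}(U_t)$ for all $t$. Then $X_s\le X_t$ if and only if $U_s\le U_t$, so $R^u_t=1\{H_n(U_t)\le u\}$. Ties are allowed.

For $u\in[\eta,1-\eta]$, let $\hat u$ be the largest point $j/n$ with $H_n(j/n)\le u$. Then

$$
H_n(\hat u)\le u<H_n(\hat u+1/n)\le H_n(\hat u)+\mu_n.\tag{9}
$$

By (8) and (9), $\sqrt n(\hat u-u)=-\tilde B_n(\hat u)+o_P(1)$. By Lemma 3, $\tilde B_n$ and $\tilde Z_n$ are uniformly bounded and asymptotically equicontinuous in probability. It follows first that $\hat u-u=O_P(n^{-1/2})$, and then that

$$
\sqrt n\,(\hat u-u)=-\tilde B_n(u)+o_P(1).\tag{10}
$$

*Removing the ranks.* By (9), $R^u_t=I^{\hat u}_t$ unless $\hat u<U_t\le\hat u+1/n$. So $R^u$ and $I^{\hat u}$ differ in at most $n\mu_n$ entries. Lemma 4 and (8) give

$$
\sqrt n\,\big|\hat{\mathfrak F}_n(x)-Q_\lambda(I^{\hat u},I^{\hat v})\big|\le2(2+\log n)\sqrt n\,\mu_n=o_P(1).
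$$

Lemma 1(a) is uniform in the levels, so this yields

$$
\mathbb G_n(x)=Z_n(\lambda;\hat u,\hat v)+\sqrt n\,\big(\mathfrak F(\lambda;\hat u,\hat v)-\mathfrak F(x)\big)+o_P(1).\tag{11}
$$

*The first term of (11).* Put $\lambda_n=(\pi/n)\lfloor n\lambda/\pi\rfloor$. Then $m(\lambda_n)=m(\lambda)$, and $(\lambda_n;\hat u,\hat v)$ is a grid point within $o_P(1)$ of $x$. Hence

$$
Z_n(\lambda;\hat u,\hat v)=\tilde Z_n(\lambda_n;\hat u,\hat v)=\tilde Z_n(x)+o_P(1).
$$

*The second term of (11).* We treat the three parts of (1) in turn. By (D), the derivatives of $\mathfrak G$ are uniformly continuous on $T_{\eta/2}$. Also, the map $u\mapsto\hat u$ is nondecreasing. Therefore

$$
\begin{aligned}
\mathfrak G(\lambda;\hat u,\hat v)-\mathfrak G(x)&=\partial_u\mathfrak G(x)(\hat u-u)+\partial_v\mathfrak G(x)(\hat v-v)+o_P(n^{-1/2}),\\
\hat u\wedge\hat v-u\wedge v&=\hat w_3-w_3,\\
\hat u\hat v-uv&=v(\hat u-u)+u(\hat v-v)+O_P(1/n).
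\end{aligned}
$$

So the second term of (11) equals $\sum_jc_j\sqrt n(\hat w_j-w_j)+o_P(1)$.

*Conclusion.* Inserting (10), we obtain

$$
\mathbb G_n(x)=\tilde Z_n(x)-\sum_{j=1}^3c_j\tilde B_n(w_j)+o_P(1).
$$

The $c_j$ and $w_j$ are continuous functions of $x\in T_\eta$. So the leading term is the image of $(\tilde Z_n,\tilde B_n)$ under a fixed bounded linear map into $C(T_\eta;\mathbb C)$. By Lemma 3 and the continuous mapping theorem, it converges weakly in that space to the process (2). In particular it is tight there, and hence asymptotically uniformly equicontinuous. Weak convergence in $\ell^\infty_{\mathbb C}(T_\eta)$ and asymptotic equicontinuity are both unaffected by a uniform $o_P(1)$ term. Formula (3) follows from (2). ∎

## 5. Why the covariance must be corrected

Apart from misprints in signs, conjugates and arguments, the covariance in [8, Theorem 3.1] is (3) with $(c_1,c_2,c_3)$ replaced by $(\partial_u\mathfrak G,\partial_v\mathfrak G,0)$. It thus omits from the limit the real term

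$$
-\frac{\lambda}{2\pi}\big\{B(u\wedge v)-vB(u)-uB(v)\big\}.
$$

The following example, which does not rely on our proof, shows that this term is needed.

Let the $X_t$ be independent and uniform. Then $\mathfrak G=0$ and the assumptions hold. Take $x=(\pi;u,u)$ with $u\ne1/2$, and let $n$ be odd. Almost surely $R^u$ has exactly $N=\lfloor nu\rfloor$ entries equal to one. Parseval's identity gives

$$
\hat{\mathfrak F}_n(x)=\frac1{2n^2}\sum_{s=1}^{n-1}|d_{R^u}(s)|^2=\frac{nN-N^2}{2n^2}=\frac{u(1-u)}2+O(1/n)=\mathfrak F(x)+O(1/n).
$$

So the weak limit of $\mathbb G_n(x)$ must be zero.

Now put $\sigma^2=u(1-u)$. The third and fourth cumulants of $I_0^u$ are $\sigma^2(1-2u)$ and $\sigma^2-6\sigma^4$. Since $\mathfrak G=0$, the variance printed in [8] reduces to

$$
\Gamma_{ZZ}(x,x)=\frac{\sigma^4}2+\frac{\sigma^2-6\sigma^4}4=\frac{\sigma^2(1-2u)^2}4>0,
$$

which is a contradiction. In (3), by contrast, we have $c_1+c_2+c_3=(1-2u)/2$, $\Gamma_{ZB}(x,u)=\sigma^2(1-2u)/2$ and $\Gamma_{BB}(u,u)=\sigma^2$. The variance is then $\sigma^2(1-2u)^2(\frac14-\frac12+\frac14)=0$, as required.

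The omission comes from the auxiliary lemma in the supplement of [8] that discards lag zero. Its proof uses $|H_n(u)-u|\le1/n$, whereas $H_n(u)-u$ has order $n^{-1/2}$. The subsampling procedures of [8] do not use the explicit covariance formula.
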